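# The least number of unknowns in a high-order closure for linear transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many unknowns a system of partial differential equations needs in order to reproduce the scalar flux of a linear transport equation to a given order in the scaling parameter $\epsilon$. The spherical harmonics ($P_N$) method has order $2N$ and uses $(N+1)^2$ unknowns in three dimensions. In a homogeneous medium, the simplified $P_N$ equations reach the same order with $O(N)$ unknowns. We prove that this saving is impossible in heterogeneous media if the coefficients depend only on the local value of the cross section: for $N\ge2$, every stable balance law of order greater than $2N-2$ has at least $(N+1)^2$ unknowns. We also find the exact minimum for systems of diffusion equations. The answer changes when the coefficients may involve derivatives of the cross section. We construct symmetric, coercive systems of order $2N$ with $O(N)$ unknowns in two dimensions, which is optimal, and with $O(N^{3/2})$ unknowns in three. Finally, we compute the leading error of the simplified $P_N$ equations, and we bound the convergence rate of closures at fixed $\epsilon$.

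## 1 Introduction

We consider the steady transport problem
$$
\epsilon\, v\cdot\nabla\psi+\sigma(x)(\psi-\phi)+\epsilon^2\phi=\epsilon^2q(x),\qquad
\phi=\langle\psi\rangle:=\int\psi\,d\mu(v), \tag{1.1}
$$
on the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Here $\psi(x,v)$ is the density of particles with position $x$ and velocity $v$, and $\phi$ is the scalar flux. The cross section $\sigma$ describes the medium, $q$ is a source, and the absorption coefficient is normalized to one. The parameter $\epsilon\in(0,\frac12]$ compares the mean free path with the size of the domain.

**Assumption 1.1.** The functions $\sigma>0$ and $q$ are smooth. The probability measure $\mu$ on $\mathbb R^d$ is invariant under $v\mapsto-v$, has finite moments, and gives no mass to any hyperplane.

The main example is *radiative transfer*, where $v$ consists of the first $d\le3$ components of a uniformly distributed unit vector in $\mathbb R^3$. Another example is a Maxwellian $\mu$.

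As $\epsilon\to0$, the flux converges to the solution of a diffusion equation [13]. Moment methods improve on this limit. Let $\mathcal P_N\subset L^2(\mu)$ be the space of polynomials of degree at most $N$. Let $h(N)$ be its dimension and $h^+(N)$ the dimension of its even part. The $P_N$ method is the Galerkin approximation of (1.1) in $\mathcal P_N$. For radiative transfer in three dimensions it has $h(N)=(N+1)^2$ unknowns. Chen and Hauck [7] proved that its error in the scalar flux is $O(\epsilon^{2N})$, after an initial layer, for the time-dependent problem in a homogeneous slab. Multiscale estimates in several dimensions are given in [8, 19].

The quadratic growth of $h(N)$ led Gelbard [9] to propose the simplified $P_N$, or $SP_N$, equations, which have $O(N)$ unknowns. They are widely used in reactor physics, radiative heat transfer and optical imaging; see [16] for a review and open problems. Their formal derivations [5, 14, 17, 18] give a high order when the medium is homogeneous or the solution is locally one-dimensional. Variants have been proposed for piecewise homogeneous media [6].

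This leaves open whether any system with fewer unknowns than $P_N$ can match its order in general media. We know of no earlier lower bound for this problem that covers arbitrary closures. To state one, we need two definitions.

**Definition 1.2.** A *closure* of size $n$ is a system
$$
\sum_{\alpha,\beta}\partial^\alpha\big(A_{\alpha\beta}[\sigma]\,\partial^\beta U\big)=b\,q,\qquad \Phi=c\cdot U, \tag{1.2}
$$
for an unknown $U$ with $n$ components. The sum is finite, and $b,c$ are constant vectors. The matrices $A_{\alpha\beta}[\sigma](x)$ are smooth functions of $\sigma(x)$ and of its derivatives at $x$ up to some order $r$. The *differential order* is $s=\max(|\alpha|+|\beta|)$, and the *depth* is $\rho=r+\max|\beta|$.

With summation over repeated spatial indices, the two standard cases are
$$
\partial_i\big(A_i(\sigma)U\big)+B(\sigma)U=bq,\qquad\qquad
-\partial_i\big(D_{ii'}(\sigma)\partial_{i'}U\big)+B(\sigma)U=bq .
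$$
We call these *balance laws* (depth zero) and *diffusion systems* (depth one). In a *family* of closures, $n$, $s$ and $\rho$ are fixed, while $A_{\alpha\beta}$, $b$ and $c$ may depend on $\epsilon$ in any way.

Let $\|\cdot\|$ be the $L^2$ norm for the normalized measure on $\mathbb T^d$. A *test problem* is one with
$$
\sigma=1+tg,\qquad |t|\le\tfrac12,\qquad g=\cos(j\cdot x)\ \text{or}\ \sin(j\cdot x),\qquad q=e^{\mathrm ik\cdot x},\qquad j,k\in\mathbb Z^d.
$$

**Definition 1.3.** Suppose that each closure in a family has exactly one smooth solution for every $\sigma$ and $q$.

1. The family has *order $p$* if $\|\phi-\Phi\|\le C\epsilon^p$ for every $\sigma$ and $q$. The constant must be uniform when $\sigma$ and $1/\sigma$ range over a bounded subset of $C^\infty$.
2. The family is *stable* if, on test problems, $U$ is a smooth $L^2$-valued function of $t$ and $\|\partial_t^m\Phi\|\le C_m\epsilon^{-\nu}$ for all $m\geq0$. Here $C_m$ is independent of $t$ and $\epsilon$, and $\nu$ is independent of $m$.

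Galerkin methods, discrete ordinates with positive weights, and the $SP_N$ equations are all stable with $\nu=0$ (Lemma 2.1). Our main results are the following.

**Theorem 1.4.** *Let $p>2$ and $N=\lceil p/2\rceil$. Every stable family of order $p$ satisfies*
$$
n\binom{\rho+d}{d}\ge h(N)\qquad\text{and}\qquad ns\ge N. \tag{1.3}
$$
*The least size of a stable balance law of order $p$ is exactly $h(N)$. The least size of a stable diffusion system of order $p$ is exactly $h^+(N)$. Both minima are attained by moment methods.*

**Theorem 1.5.** *Let $d\in\{2,3\}$ and $N\ge1$. There is a stable family of order $2N$ that consists of symmetric, coercive, second-order elliptic systems of size*
$$
n=6N+1\quad(d=2),\qquad\qquad n\le 6N\big(\lceil\sqrt{2N}\,\rceil+1\big)+1\quad(d=3).
$$
*The coefficients involve at most $2N$ derivatives of $\sigma$.*

**Remark 1.6.** For $d=2$ and $N\geq2$, the least size of a second-order system of order $2N$ therefore lies between $N/2$ and $6N+1$. For radiative transfer, (1.3) shows that a size $O(N)$ requires a depth of at least $c\sqrt N$. We have not optimized the constants in Theorem 1.5, and these systems are smaller than $P_N$ only for large $N$.

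**Remark 1.7.** The lower bounds use only test problems. They apply to time-dependent closures through their steady states. They also apply to the linearization of a nonlinear closure $\partial_iF_i(U,\sigma)+Q(U,\sigma)=bq$ about a constant state that solves it for $q=1$ in every medium, since that linearization is a balance law.

**Remark 1.8.** Bounding the size of a model by the rank of a matrix of responses is classical in realization theory [3, 11]; see [21] for a recent use of observability bounds in kinetic theory. The number $h(N)$ is also the classical lower bound for the number of nodes of a quadrature rule of degree $2N$ [20]. Responses in a homogeneous medium cannot give the first bound in (1.3), because $SP_N$ is accurate there. We use instead the first variation with respect to the medium, which depends on two independent wave vectors.

In practical terms, no choice or tuning of the coefficients can make a stable balance law smaller than $P_N$ as accurate as $P_N$ in general media. For example, $SP_3$ consists of two diffusion equations, whereas any order above two requires six in three dimensions.

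Section 2 collects a stability estimate and an asymptotic expansion, and Section 3 proves the two theorems. In Section 4 we show that $SP_N$ has order exactly two in every nonconstant medium when $d\geq2$. In Section 5 we show that, for fixed $\epsilon$, closures of bounded depth cannot converge faster than about $1/n$. Section 6 lists the remaining questions.

## 2 Preliminaries

### 2.1 Setup and notation

Set $\lambda=1/\sigma$ and $\Theta=\langle v\otimes v\rangle$. The matrix $\Theta$ is positive definite. We treat (1.1) and its classical approximations as instances of
$$
\epsilon V\cdot\nabla\psi+\sigma(\psi-\phi\mathbf 1)+\epsilon^2\phi\mathbf 1=\epsilon^2q\mathbf 1,\qquad\phi=(\psi,\mathbf 1)_H. \tag{2.1}
$$
Here $\psi$ takes values in a Hilbert space $H$, the vector $\mathbf 1\in H$ has norm one, and $V\cdot k$ is self-adjoint for each $k\in\mathbb R^d$. We need three cases.

* **Transport.** $H=L^2(\mu)$, and $V_i$ is multiplication by $v_i$.
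* **$P_N$.** $H=\mathcal P_N$ and $V_i=\Pi v_i\Pi$, where $\Pi$ is the orthogonal projection onto $\mathcal P_N$.
* **$SP_N$** (radiative transfer only). $\psi=(\psi_0,\dots,\psi_N)$, where $\psi_l$ is a scalar for even $l$ and a vector in $\mathbb R^d$ for odd $l$, and $\mathbf 1=(1,0,\dots,0)$. The $l$th entry of $V\cdot\nabla\psi$ is the divergence ($l$ even) or the gradient ($l$ odd) of $a_{l-1}\psi_{l-1}+a_l\psi_{l+1}$. Here $a_l=(l+1)/\sqrt{(2l+1)(2l+3)}$ and $\psi_{-1}=\psi_{N+1}=0$.

**Lemma 2.1.** *Problem (2.1) has a unique solution in $L^2(\mathbb T^d;H)$, and this solution is smooth in $x$. Adding a term $R$ to the right side changes $\phi$ by at most $C\epsilon^{-2}\|R\|$. On test problems, $\psi$ is analytic in $t$ and $\|\partial_t^m\phi\|\le 2^mm!$.*

*Proof.* By Fourier series, $V\cdot\nabla$ is skew-adjoint. The other terms on the left of (2.1) form a bounded operator whose real part is at least $\min(\inf\operatorname{Re}\sigma,\epsilon^2)$. This gives unique solvability and the bound for $R$, even for complex $\sigma$ with positive real part. Smoothness follows by difference quotients, since $V\cdot\nabla$ commutes with translations.

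Testing (2.1) with $\psi$ gives $\|\phi\|\le\|q\|$. On a test problem, the solution is therefore holomorphic in the disc $|t|<1$, with $\|\phi\|\le1$. Cauchy's estimate completes the proof. ∎

### 2.2 Asymptotic expansion

The operator $X=\lambda V\cdot\nabla$ is skew-symmetric in $L^2(\sigma dx;H)$. For scalar functions $u$, define
$$
K_lu=\big(X^{2l}(u\mathbf 1),\mathbf 1\big)_H,\qquad L=1-\sigma K_1=1-\nabla\cdot(\lambda\Theta\nabla).
$$
In all three cases, the analogous expressions with odd powers of $X$ vanish by parity. Each $K_l$ is symmetric in $L^2(\sigma dx)$, and $L$ is invertible on smooth functions.

Equation (2.1) is equivalent to $(1+\epsilon X)\psi=u\mathbf 1$ with $u=\phi+\epsilon^2\lambda(q-\phi)$. As formal power series, with $K=\sum_l\epsilon^{2l}K_l$, this reads
$$
\phi=Ku,\qquad \epsilon^{-2}\sigma(u-Ku)+Ku=q. \tag{2.2}
$$
The formal solution $u=\sum\epsilon^{2l}u_l$, $\phi=\sum\epsilon^{2l}\phi_l$ is determined by
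$$
Lu_0=q,\qquad Lu_l=\sum_{m=1}^l(\sigma K_{m+1}-K_m)u_{l-m}\quad(l\geq1),\qquad\phi_l=\sum_{m=0}^lK_mu_{l-m}. \tag{2.3}
$$

**Lemma 2.2.** *For every $M\geq1$, we have $\phi=\sum_{l<M}\epsilon^{2l}\phi_l+O(\epsilon^{2M})$ in $L^2$. If two of the systems above, with fluxes $\phi$ and $\tilde\phi$, share the operators $K_1,\dots,K_N$, then*
$$
\phi-\tilde\phi=\epsilon^{2N}L^{-1}\sigma(K_{N+1}-\tilde K_{N+1})\phi_0+O(\epsilon^{2N+2}). \tag{2.4}
$$
*The constants are uniform in the sense of Definition 1.3.*

*Proof.* Put $u^*=\sum_{l<M}\epsilon^{2l}u_l$ and $\psi^*=\sum_{m\le2M+1}(-\epsilon X)^m(u^*\mathbf 1)$. Then
$$(1+\epsilon X)\psi^*=u^*\mathbf 1+O(\epsilon^{2M+2}).$$
The flux of $\psi^*$ is $\phi^*=\sum_{m\le M}\epsilon^{2m}K_mu^*$, and (2.3) gives $u^*=\phi^*+\epsilon^2\lambda(q-\phi^*)+O(\epsilon^{2M+2})$. Thus $\psi^*$ solves (2.1) with a residual $O(\epsilon^{2M+2})$, and Lemma 2.1 gives the expansion.

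By (2.3), the coefficient $\phi_l$ depends only on $K_1,\dots,K_{l+1}$. The last of these enters only through the term $L^{-1}\sigma K_{l+1}\phi_0$ when $l\geq1$. This gives (2.4). ∎

## 3 Proofs

The proof of Theorem 1.4 has three ingredients. Section 3.1 shows that moment methods attain the stated sizes. Section 3.2 computes how the transport equation and a closure respond to a small change of the medium. Section 3.3 shows that the true response has high rank. These are combined in Section 3.4, and Section 3.5 proves Theorem 1.5.

### 3.1 Accuracy of the moment methods

The next lemma is a steady, heterogeneous counterpart of the estimate in [7]. The mechanism is the same: the truncation affects the flux only after passing up through all the moments and back down.

**Lemma 3.1.** *The $P_N$ method is a stable balance law of size $h(N)$ and order $2N$. For odd $N$, it is equivalent to a stable diffusion system of size $h^+(N)$.*

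*Proof.* For the transport equation, $X^l(u\mathbf 1)$ is a polynomial in $v$ of degree at most $l$. For $l\le N$ it is therefore the same for transport and for $P_N$. Skew-symmetry gives
$$
\int\sigma\,wK_lu=(-1)^l\int\sigma\,\big(X^l(w\mathbf 1),X^l(u\mathbf 1)\big)_H, \tag{3.1}
$$
so the two systems share $K_1,\dots,K_N$. Lemmas 2.1 and 2.2 now give the first statement.

For odd $N$, the even part $\psi^+$ of the $P_N$ solution has degree at most $N-1$, so the odd part equals $-\epsilon\lambda\,v\cdot\nabla\psi^+$. Eliminating it gives
$$
-\epsilon^2\partial_i\big(\lambda\,\Pi v_iv_{i'}\,\partial_{i'}\psi^+\big)+\sigma(\psi^+-\Phi)+\epsilon^2\Phi=\epsilon^2q. \qquad∎
$$

### 3.2 Response to plane waves

For $k\in\mathbb Z^d$, set
$$
r_k(v)=\frac1{1+\mathrm i\epsilon\, v\cdot k},\qquad\kappa_k=\langle r_k\rangle,\qquad S_k=\frac{\epsilon^2}{1-(1-\epsilon^2)\kappa_k},\qquad\Gamma(j,k)=\langle\bar r_jr_k\rangle .
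$$
The numbers $\kappa_k$ and $S_k$ are real and even in $k$. Since $0<\kappa_k\le1$ and $1-\kappa_k\le\epsilon^2\Theta k\cdot k$,
$$
\max\big\{\epsilon^2,\ (1+\Theta k\cdot k)^{-1}\big\}\le S_k\le1. \tag{3.2}
$$

Take $q=e^{\mathrm ik\cdot x}$ and $\sigma=1+tg$. The derivative of the solution at $t=0$ is linear in $g$, so by combining sines and cosines we may take $g=e^{-\mathrm i(j+k)\cdot x}$. By translation invariance, at $t=0$ we have
$$
\phi=\hat\phi(k)e^{\mathrm ik\cdot x},\quad\partial_t\phi=G(j,k)e^{-\mathrm ij\cdot x},\qquad
\Phi=\hat\Phi(k)e^{\mathrm ik\cdot x},\quad\partial_t\Phi=\tilde G(j,k)e^{-\mathrm ij\cdot x}.
$$

**Lemma 3.2.** *The transport solution satisfies*
$$
\hat\phi(k)=S_k\kappa_k,\qquad G(j,k)=-\epsilon^{-2}S_jS_k\big(\Gamma(j,k)-\kappa_j\kappa_k\big). \tag{3.3}
$$
*For a stable closure of size $n$ and depth $\rho$, there are vectors $w(k),m_\gamma(j)\in\mathbb C^n$ such that*
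$$
\hat\Phi(k)=c\cdot w(k),\qquad\tilde G(j,k)=\sum_{|\gamma|\le\rho}k^\gamma\,m_\gamma(j)\cdot w(k). \tag{3.4}
$$
*For a diffusion system, $w$ is even in $k$.*

*Proof.* At $t=0$, the solution of (1.1) is $\psi=S_kr_ke^{\mathrm ik\cdot x}$. Its $t$-derivative $\psi'$ solves
$$
\epsilon v\cdot\nabla\psi'+\psi'-(1-\epsilon^2)\langle\psi'\rangle=-S_k(r_k-\kappa_k)e^{-\mathrm ij\cdot x}.
$$
Multiply by $r_{-j}=\bar r_j$ and average. This gives
$$\big(1-(1-\epsilon^2)\kappa_j\big)G=-S_k\big(\Gamma(j,k)-\kappa_j\kappa_k\big),$$
which is (3.3).

For the closure, let $P(k)=\sum(\mathrm ik)^{\alpha+\beta}A_{\alpha\beta}[1]$. Uniqueness of solutions makes this matrix invertible for $k\in\mathbb Z^d$. Put $w(k)=P(k)^{-1}b$. For a diffusion system, $P$ is even, and so is $w$.

Let $A_{\alpha\beta,\gamma}$ be the derivative of $A_{\alpha\beta}$ with respect to the argument $\partial^\gamma\sigma$, evaluated at $\sigma=1$. Differentiating (1.2) in $t$ gives
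$$
\tilde G(j,k)=-c\cdot P(-j)^{-1}\sum_{\alpha,\beta}\sum_{|\gamma|\le r}(-\mathrm ij)^\alpha\big(-\mathrm i(j+k)\big)^\gamma(\mathrm ik)^\beta A_{\alpha\beta,\gamma}\,w(k).
$$
The factor in front of $w(k)$ is a polynomial in $k$ of degree at most $\rho$. ∎

We write $\Delta_0=\hat\phi-\hat\Phi$ and $\Delta_1=G-\tilde G$ for the errors in these responses.

**Lemma 3.3.** *Let a stable family have order $p$, and let $p'<p$. For fixed $j$ and $k$, we have $\Delta_0(k)=O(\epsilon^p)$ and $\Delta_1(j,k)=O(\epsilon^{p'})$.*

*Proof.* The first bound is part of the definition of order. For the second, let $f$ be a smooth function on $[-\frac12,\frac12]$ with values in $L^2$. Taylor's formula, together with the equivalence of norms on polynomials of degree less than $m$, gives
$$
\|f'(0)\|\le C(m)\big(\tau^{-1}\sup\|f\|+\tau^{m-1}\sup\|f^{(m)}\|\big),\qquad0<\tau\le\tfrac12. \tag{3.5}
$$
Apply this to $f=\phi-\Phi$ on the sine and cosine test problems, with $\tau=\frac12\epsilon^{p-p'}$. The first term is $O(\epsilon^{p'})$. By stability and Lemma 2.1, so is the second when $m$ is large. ∎

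### 3.3 Independence of the velocity profiles

For a finitely supported $y:\mathbb Z^d\to\mathbb C$, let $|y|$ be its Euclidean norm and let $F_y=\sum_ky_kr_k$.

**Lemma 3.4.** *There are spaces $\mathcal Y$ and $\mathcal Y^+$ of such functions, independent of $\epsilon$ and of dimensions $h(N)$ and $h^+(N)$, on which*
$$
\langle|F_y|^2\rangle\ge c\,\epsilon^{2N}|y|^2\qquad\text{for small }\epsilon. \tag{3.6}
$$
*The functions in $\mathcal Y^+$ are even. The bound (3.6) also holds for all $y$ supported in $\{e_1,2e_1,\dots,(N+1)e_1\}$.*

*Proof.* Let $\pi_l$ be the orthogonal projection onto $\mathcal O_l=\mathcal P_l\ominus\mathcal P_{l-1}$, and put
$$
E(k)=\big(\pi_l(v\cdot k)^l\big)_{0\le l\le N}\in\mathcal O_0\oplus\dots\oplus\mathcal O_N .
$$
We claim that the vectors $E(k)$, $k\in\mathbb Z^d$, span this direct sum. Suppose that $(f_l)$ is orthogonal to all of them. Then the polynomial $\sum_l\langle f_l\,(v\cdot k)^l\rangle$ vanishes on $\mathbb Z^d$, so each of its homogeneous parts vanishes. Hence $f_l$ is orthogonal to the monomials of degree $l$ as well as to $\mathcal P_{l-1}$, and $f_l=0$.

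Choose $h(N)$ points $k$ for which the $E(k)$ form a basis. Let $\mathcal Y$ consist of the functions supported on these points. Expanding $r_k$ in a finite geometric series gives
$$\pi_lr_k=(-\mathrm i\epsilon)^l\big(\pi_l(v\cdot k)^l+O(\epsilon)\big).$$
Therefore
$$
\langle|F_y|^2\rangle^{1/2}\ge\epsilon^N\Big(\Big|\sum_ky_kE(k)\Big|-C\epsilon|y|\Big),
$$
which proves (3.6) on $\mathcal Y$.

Since $\mu$ is symmetric, the elements of $\mathcal O_l$ have parity $(-1)^l$. The components of $E(k)$ with even $l$ thus span a space of dimension $h^+(N)$, and they are even in $k$. Choose a basis among them. Let $\mathcal Y^+$ consist of the even functions supported on the chosen points and their negatives. The same estimate applies, using only even $l$.

For the last statement, apply the argument in one dimension to the law of $v_1$. This law has no atoms, so each $\mathcal O_l$ has dimension one. By Vandermonde's determinant, any $N+1$ distinct points give a basis. ∎

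### 3.4 Proof of Theorem 1.4

We have $N\ge2$ and $2N-2<p\le2N$. Fix $p'\in(2N-2,p)$.

**(i) The first bound in (1.3).** Suppose that $n\binom{\rho+d}d<h(N)$. Counting dimensions, we find for each $\epsilon$ a function $y\in\mathcal Y$ with $|y|=1$ and
$$
\sum_ky_kS_k^{-1}k^\gamma w(k)=0\qquad\text{for all }|\gamma|\le\rho. \tag{3.7}
$$
By (3.4), the weights $y_kS_k^{-1}$ annihilate $\hat\Phi$ and every row $\tilde G(j,\cdot)$. Hence (3.2), (3.3) and Lemma 3.3 give
$$
\langle F_y\rangle=\sum_k\frac{y_k}{S_k}\Delta_0(k)=O(\epsilon^p),\qquad
\langle|F_y|^2\rangle-|\langle F_y\rangle|^2=-\epsilon^2\sum_{j,k}\frac{\bar y_jy_k}{S_jS_k}\Delta_1(j,k)=O(\epsilon^{p'+2}).
$$
Both $2p$ and $p'+2$ exceed $2N$. This contradicts (3.6) for small $\epsilon$.

**(ii) Diffusion systems.** Suppose that $n<h^+(N)$. Choose $y\in\mathcal Y^+$ with $|y|=1$ that satisfies the $n$ conditions in (3.7) with $\gamma=0$. The conditions with $|\gamma|=1$ hold automatically, because $y$, $S$ and $w$ are even. We reach the same contradiction as in (i).

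**(iii) The second bound in (1.3).** Restrict to wave vectors $ze_1$ with $z\in\{\pm1,\dots,\pm(N+1)\}$, and label them by $z$. For $1\le j,k\le N+1$, the identity $kr_k+j\bar r_j=(k+j)\bar r_jr_k$ gives
$$
\Gamma(j,k)=\frac{f(k)-f(-j)}{k+j},\qquad f(z)=z\kappa_z=\frac{z\,\hat\phi(z)}{\epsilon^2+(1-\epsilon^2)\hat\phi(z)}.
$$
Define $\tilde f$ and $\tilde\Gamma$ by the same formulas, with $\hat\Phi$ in place of $\hat\phi$.

For small $\epsilon$, the numbers $\hat\phi(z)$ are bounded away from zero. Near these numbers, the map $\zeta\mapsto\zeta/(\epsilon^2+(1-\epsilon^2)\zeta)$ has derivative $O(\epsilon^2)$. Thus $\Gamma-\tilde\Gamma=O(\epsilon^{p+2})$. By Lemma 3.4, the smallest eigenvalue of $\Gamma$ is at least $c\epsilon^{2N}$. So $\tilde\Gamma$ has rank $N+1$ for small $\epsilon$.

On the other hand, Cramer's rule gives $\tilde f=P_1/P_2$, where $P_1,P_2$ are polynomials of degree at most $ns+1$ and $P_2\neq0$ at the points used. Then $P_2(k)P_2(-j)\tilde\Gamma(j,k)$ is a polynomial in $k$ of degree at most $ns$. Hence $\tilde\Gamma$ has rank at most $ns+1$, and $ns\ge N$.

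**(iv) Attainment.** By Lemma 3.1, $P_N$ is a balance law of size $h(N)$ and order $2N\geq p$. For a diffusion system, use $P_N$ if $N$ is odd. If $N$ is even, use $P_{N+1}$ and note that $h^+(N+1)=h^+(N)$. ∎

### 3.5 Proof of Theorem 1.5

We first derive a scalar equation of differential order $2N$ for the flux. We then write it as a second-order system with few unknowns and add terms that make the system coercive.

**Step 1: a scalar equation.** For the transport equation, write $K^{-1}=\sum_l\epsilon^{2l}R_l$ as a formal series, and set $\Lambda_l=\sigma R_{l+1}$. Each $R_l$ is symmetric in $L^2(\sigma dx)$, so $\Lambda_l$ is symmetric in $L^2(dx)$. Moreover, $\Lambda_l$ is a linear combination of the products
$$\partial_{i_1}\lambda\,\partial_{i_2}\lambda\cdots\lambda\,\partial_{i_{2l+2}},$$
and $\Lambda_0=-\nabla\cdot(\lambda\Theta\nabla)$.

By (2.2) and Lemma 2.2, the function $f=\sum_{l<N}\epsilon^{2l}\phi_l$ is bounded in $C^\infty$ and satisfies
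$$
f+\sum_{l<N}\epsilon^{2l}\Lambda_lf=q+O(\epsilon^{2N}),\qquad\phi=f+O(\epsilon^{2N}). \tag{3.8}
$$

**Step 2: the unknowns.** A *ray* with base $\alpha$ and direction $e_i$ is the set of multi-indices $\{\alpha+me_i:1\le m\le3N\}$. Let $\mathcal T$ consist of $0$ and the following disjoint rays.

* For $d=2$, take the two rays with base $0$.
* For $d=3$, put $M=\lceil\sqrt{2N}\,\rceil$. Take the ray with base $0$ and direction $e_3$. Add the rays with direction $e_1$ and bases $me_3$, where $0\le m<M$. Add the rays with direction $e_2$ and bases $me_3$, where $m$ is a multiple of $M$ and $0\le m\le2N$.

For $d=3$ there are at most $2M+2$ rays. In both cases $n=|\mathcal T|$ is as stated in the theorem.

Every multi-index $\gamma$ with $|\gamma|\le2N$ is a sum of two elements of $\mathcal T$. For $d=3$, divide $\gamma_3$ by $M$, and attach the remainder to $\gamma_1$ and the multiple of $M$ to $\gamma_2$. Splittings of this kind are used in [4] to build small determinantal representations of polynomials.

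It follows that, for $1\le l<N$,
$$
\Lambda_l=\sum_{\substack{\alpha,\beta\in\mathcal T\\|\alpha|+|\beta|\le2l+2}}(-1)^{|\beta|}\,\partial^\beta\,T^l_{\alpha\beta}\,\partial^\alpha . \tag{3.9}
$$
Indeed, a term $a\,\partial^{\alpha+\beta}$ differs from $\partial^\beta a\,\partial^\alpha$ by terms of lower order, and we use descending induction on the order. The total number of derivatives is preserved at each step. So $T^l_{\alpha\beta}$ is a polynomial in $\lambda$ and its derivatives of order at most $2N$. Averaging (3.9) with its adjoint, we may assume that $T^l_{\alpha\beta}=T^l_{\beta\alpha}$.

**Step 3: the system.** Let $\delta=\epsilon^{1/3}$ and $U=(U_\alpha)_{\alpha\in\mathcal T}$. If $\alpha$ lies on a ray with direction $e_i$, set
$$D_\alpha(U)=U_\alpha-\delta\,\partial_iU_{\alpha-e_i}.$$
Let $\mathcal T_e$ be the set of last points of the rays. Define
$$
|||U|||^2=\int\Big(\lambda\Theta\nabla U_0\cdot\nabla U_0+U_0^2+\sum_{\alpha\in\mathcal T_e}U_\alpha^2+\sum_{\alpha\ne0}\big(\epsilon^{-4N}D_\alpha(U)^2+\epsilon^{4N}|\nabla U_\alpha|^2\big)\Big),
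$$
and let $\mathcal E_0$ be the associated bilinear form. We claim that
$$
\sum_{\alpha\in\mathcal T}\|U_\alpha\|^2\le C_*|||U|||^2, \tag{3.10}
$$
where $C_*$ depends only on $N$ and $d$.

To see this, fix a Fourier mode $k$ and a ray with direction $e_i$. The Fourier coefficients of $U$ along the ray satisfy $z_m=\mathrm i\delta k_iz_{m-1}+\hat D_m$, where $z_0$ belongs to the base. If $\delta|k_i|\le1$, solve this recursion forward from the base. Otherwise, solve it backward from the last point. In both cases,
$$|z_m|\le|z_0|+|z_{3N}|+\sum_{m'}|\hat D_{m'}|.$$
Apply this first to the rays with base $0$ and then to the others. Summing over $k$ gives (3.10).

Next set
$$
B_{\alpha\beta}=\sum_{l=1}^{N-1}\epsilon^{2l}\delta^{-|\alpha|-|\beta|}\,T^l_{\alpha\beta}.
$$
Since $|\alpha|+|\beta|\le2l+2$ in each nonzero term, $B_{\alpha\beta}=O(\epsilon^{2/3})$ in $C^\infty$. Fix a smooth, compactly supported function $\chi$ that equals the identity near zero and satisfies $|\chi|\le1/(2nC_*)$. The closure is given by $\Phi=U_0$, where
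$$
\mathcal E(U,V):=\mathcal E_0(U,V)+\sum_{\alpha,\beta}\int\chi(B_{\alpha\beta})U_\alpha V_\beta=\int qV_0\qquad\text{for all }V\in H^1(\mathbb T^d)^n. \tag{3.11}
$$
This is a symmetric, second-order elliptic system of the form (1.2). By (3.10), for every $\epsilon$ and every medium,
$$\mathcal E(U,U)\ge\tfrac12|||U|||^2.$$
So (3.11) has a unique solution, which is smooth and satisfies $|||U|||\le2\|q\|$.

On a test problem, (3.10) also gives $|\partial_t^m\mathcal E(U,V)|\le C_m|||U|||\,|||V|||$, uniformly in $\epsilon$. Differentiating (3.11) in $t$ and using induction on $m$ shows that the family is stable with $\nu=0$.

**Step 4: the error.** Since $\phi$ and $\Phi$ are bounded, we may assume that $\epsilon$ is small enough for $\chi(B_{\alpha\beta})=B_{\alpha\beta}$. For any $V$, telescoping along the path in $\mathcal T$ from $0$ to $\beta$ gives
$$
V_\beta-\delta^{|\beta|}\partial^\beta V_0=\sum_{\gamma}\delta^{|\beta-\gamma|}\partial^{\beta-\gamma}D_\gamma(V),
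$$
where $\gamma\ne0$ runs over the path. We also have $\|D_\gamma(V)\|\le\epsilon^{2N}|||V|||$. Hence, for $F$ bounded in $C^\infty$, integration by parts gives
$$
\int FV_\beta=(-\delta)^{|\beta|}\int(\partial^\beta F)V_0+O(\epsilon^{2N})|||V|||. \tag{3.12}
$$

Put $W_\alpha=\delta^{|\alpha|}\partial^\alpha f$. We examine the terms of $\mathcal E(W,V)$.

* The terms containing $D_\alpha$ vanish, because $D_\alpha(W)=0$.
* The terms $\epsilon^{4N}\int\nabla W_\alpha\cdot\nabla V_\alpha$ are $O(\epsilon^{2N})|||V|||$.
* For $\alpha\in\mathcal T_e$ we have $\delta^{2|\alpha|}\le\epsilon^{2N}$. So (3.12) gives $\int W_\alpha V_\alpha=O(\epsilon^{2N})|||V|||$.
* By (3.12) and (3.9), the terms containing $B_{\alpha\beta}$ sum to $\sum_{l=1}^{N-1}\epsilon^{2l}\int(\Lambda_lf)V_0+O(\epsilon^{2N})|||V|||$.
* The remaining terms equal $\int(f+\Lambda_0f)V_0$.

By (3.8), we conclude that $\mathcal E(W-U,V)=O(\epsilon^{2N})|||V|||$. Taking $V=W-U$ gives $\|f-\Phi\|\le C\epsilon^{2N}$. The second relation in (3.8) completes the proof. ∎

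## 4 Examples

This section and the next concern radiative transfer.

### 4.1 Least sizes

For $d=3$, we have $h(N)=(N+1)^2$, and $h^+(N)=\frac12(N+1)(N+2)$ for even $N$. For $d=2$, we have $h(N)=\frac12(N+1)(N+2)$, and $h^+(N)=(N/2+1)^2$ for even $N$. Theorem 1.4 gives the following minima.

| Order $p$ | Balance law, $d=2$ | Diffusion system, $d=2$ | Balance law, $d=3$ | Diffusion system, $d=3$ |
|---|---|---|---|---|
| $(2,4]$ | 6 | 4 | 9 | 6 |
| $(4,6]$ | 10 | 4 | 16 | 6 |
| $(6,8]$ | 15 | 9 | 25 | 15 |
| $(8,10]$ | 21 | 9 | 36 | 15 |

### 4.2 The simplified $P_N$ equations

The formal derivations in [14, 17] neglect certain terms in heterogeneous media. We identify the first of these and show that it vanishes identically only for constant $\sigma$ when $d\geq2$.

**Theorem 4.1.** *Let $N\ge2$, and let $\Phi$ be the $SP_N$ flux. Then $\phi-\Phi=\epsilon^2w+O(\epsilon^4)$, where*
$$
Lw=-\nabla\cdot(T\nabla\phi_0),\qquad T=\frac4{105}\,\sigma^{1/2}\big(\Delta(\sigma^{-7/2})\,I-\nabla^2(\sigma^{-7/2})\big), \tag{4.1}
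$$
*and $\nabla^2$ denotes the Hessian. If $d=1$ or $\sigma$ is constant, the error is $O(\epsilon^{2N})$. In every other case there is a smooth source for which $w\ne0$.*

*Proof.* Let $\mathcal L=\lambda\nabla\cdot\lambda\nabla$. Let $J$ be the symmetric tridiagonal matrix, indexed by $0,\dots,N$, with zero diagonal and off-diagonal entries $a_l$. In the $SP_N$ system, gradients and divergences alternate, so $\tilde K_l=(J^{2l})_{00}\,\mathcal L^l$.

The matrix $J$ represents $\Pi v\Pi$ in the Legendre basis. The argument of Lemma 3.1 therefore gives $(J^{2l})_{00}=1/(2l+1)$ for $l\le N$. If $d=1$ or $\sigma$ is constant, the transport operators are also $K_l=\mathcal L^l/(2l+1)$, and (2.4) gives the order $2N$.

In general, $K_1=\tilde K_1$, and Appendix A shows that
$$
\sigma\big(K_2-\tfrac15\mathcal L^2\big)=-\nabla\cdot(T\nabla). \tag{4.2}
$$
So (4.1) follows from (2.4).

Suppose that $d\geq2$ and that $w=0$ for every source. Since $\phi_0$ can be any smooth function, the operator in (4.2) vanishes, and so $T=0$. Taking the trace gives $(d-1)\Delta(\sigma^{-7/2})=0$. Hence $\sigma$ is constant on the torus. ∎

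The leading error is the same for all $N\ge2$. Even a layered medium $\sigma=\sigma(x_1)$ produces it, through the derivatives of $\phi_0$ along the layers.

## 5 The limits of increasing $n$

The results above concern the limit $\epsilon\to0$. We now fix $\epsilon$ and let the size grow.

**Theorem 5.1.** *Let $d=3$. Fix $\epsilon$, a depth $\rho$, a number $\eta>0$ and constants $C_0,C_1,\dots$. Then there is $c>0$ with the following property. Suppose that a closure of size $n$ and depth at most $\rho$ has, on all test problems, a unique smooth solution that depends smoothly on $t$ and satisfies $\|\partial_t^m\Phi\|\le C_m$. Then some test problem satisfies*
$$
\|\phi-\Phi\|\ge c\,n^{-1-\eta}.
$$

By Lemma 2.1, every finite system of the form (2.1) satisfies the hypothesis with $C_m=2^mm!$. The proof compares a trace with a Hilbert–Schmidt norm, a standard way of bounding a rank [2].

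*Proof.* **(i) Bounds on $\Gamma$.** We use the identities
$$
\frac1{ab}=\frac12\int_{-1}^1\Big(\frac{1+\tau}2a+\frac{1-\tau}2b\Big)^{-2}d\tau,\qquad
\big\langle(1+\mathrm iv\cdot\xi)^{-2}\big\rangle=\frac1{1+|\xi|^2},
$$
the first of which holds when $a$ and $b$ have positive real part. They give
$$
\Gamma(j,k)=\frac12\int_{-1}^1\frac{d\tau}{1+\frac14\epsilon^2\,|k-j+\tau(k+j)|^2}.
$$
Let $j$ and $k$ range over the $M^2$ points $(M,m_2,m_3)$ with $1\le m_2,m_3\le M$, where $M\geq2$. The first component of $k-j+\tau(k+j)$ is $2\tau M$, and $|k+j|\le2\sqrt3M$. Hence
$$|k-j+\tau(k+j)|^2\ge c\big(\tau^2M^2+|k-j|^2\big).$$
It follows that $0<\Gamma(j,k)\le C/\big(M(1+|k-j|)\big)$. The same integral gives $\Gamma(k,k)\ge c/M$. Summing, we obtain
$$
\operatorname{tr}\Gamma\ge cM,\qquad\|\Gamma\|_{\rm HS}^2\le C\log M. \tag{5.1}
$$

**(ii) A matrix of low rank.** Define
$$
\tilde\Gamma(j,k)=S_k^{-1}\big(\kappa_j\hat\Phi(k)-\epsilon^2S_j^{-1}\tilde G(j,k)\big).
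$$
By (3.4), this matrix has rank at most $n'=n\binom{\rho+3}3$. By (3.2) and (3.3),
$$|\Gamma-\tilde\Gamma|\le C(|\Delta_0|+|\Delta_1|).$$

Let $Q$ be the orthogonal projection onto the kernel of $\tilde\Gamma$. By (5.1),
$$
\operatorname{tr}(\Gamma Q)\ge\operatorname{tr}\Gamma-\sqrt{n'}\,\|\Gamma\|_{\rm HS}\ge\tfrac12cM
$$
for a suitable $M$ with $M^2\le Cn\log(n+1)$. On the other hand,
$$
\operatorname{tr}(\Gamma Q)=\operatorname{tr}\big((\Gamma-\tilde\Gamma)Q\big)\le\|\Gamma-\tilde\Gamma\|_{\rm HS}\|Q\|_{\rm HS}\le M^3\max|\Gamma-\tilde\Gamma|.
$$
Therefore $\max(|\Delta_0|+|\Delta_1|)\ge c/\big(n\log(n+1)\big)$.

**(iii) The error.** Let $\omega$ be the supremum of $\|\phi-\Phi\|$ over all test problems. We may assume that $\omega\le1$. Then $|\Delta_0|\le\omega$, and (3.5) with $\tau=\frac12\omega^{1/m}$ gives $|\Delta_1|\le C\omega^{1-1/m}$. Choosing $m$ large completes the proof. ∎

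**Remark 5.2.** There is no such barrier in a homogeneous medium. Given nodes $\tau_l\in[0,1]$ and positive weights $\omega_l$ that sum to one, consider
$$
-\epsilon^2\tau_l^2\,\nabla\cdot(\lambda\nabla U_l)+\sigma(U_l-\Phi)+\epsilon^2\Phi=\epsilon^2q,\qquad\Phi=\sum_l\omega_lU_l.
$$
For $\sigma=1$, this replaces $\kappa_k=\int_0^1(1+\epsilon^2\tau^2|k|^2)^{-1}d\tau$ by a quadrature. The integrand is analytic and bounded by one for $|\arg\tau|\le\pi/4$. Split $[0,1]$ at the points $2^{-1},\dots,2^{1-m}$ and use $m$ Gauss nodes on each piece. With $n=m^2$ unknowns, the error is $O(e^{-c\sqrt n})$, uniformly in $k$.

## 6 Conclusion

Among stable balance laws and diffusion systems, the $P_N$ equations have the least possible size for their order. Smaller systems of the same order exist when the coefficients may use derivatives of the cross section, and in two dimensions their optimal size is linear in $N$. The $SP_N$ equations use no such derivatives, and their order in a nonconstant multidimensional medium is two for every $N$.

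Several questions remain. In three dimensions, we have only shown that the least size of a second-order system of unrestricted depth lies between $N/2$ and $O(N^{3/2})$. We do not know whether the exponent in Theorem 5.1 is attained. Our upper bounds require smooth periodic media, so they do not cover boundaries or material interfaces. Finally, our lower bounds do not cover closures with nonlocal coefficients, such as those of [15].

## Appendix A The fourth-order term

We prove (4.2). Both sides are symmetric operators, so it suffices to compare their quadratic forms. Let $u$ be real and smooth. In this appendix, subscripts $i,j$ on $\lambda$ and $u$ denote derivatives. Put
$$
Z=\lambda\nabla u,\qquad W=|\nabla\lambda|^2|\nabla u|^2-(\nabla\lambda\cdot\nabla u)^2,
$$
and let $\Sigma$ be the symmetric part of $\nabla Z$.

We have $X^2u=\lambda v_iv_j\partial_iZ_j$ and $\mathcal Lu=\lambda\nabla\cdot Z$. The fourth moments of the sphere give
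$$\langle(v_iv_j\partial_iZ_j)^2\rangle=\tfrac1{15}\big((\nabla\cdot Z)^2+2|\Sigma|^2\big).$$
By (3.1), therefore,
$$
\int u\,\sigma\big(K_2-\tfrac15\mathcal L^2\big)u=\frac2{15}\int\lambda\big(|\Sigma|^2-(\nabla\cdot Z)^2\big). \tag{A.1}
$$
Since $\partial_jZ_i-\partial_iZ_j=\lambda_ju_i-\lambda_iu_j$, we have $|\Sigma|^2=\partial_iZ_j\,\partial_jZ_i+\frac12W$.

Next, integrate the identity
$$\partial_iZ_j\,\partial_jZ_i-(\nabla\cdot Z)^2=\partial_i\big(Z_j\partial_jZ_i-Z_i\nabla\cdot Z\big)$$
against $\lambda$. Two integrations by parts give
$$
\int\lambda\big(\partial_iZ_j\,\partial_jZ_i-(\nabla\cdot Z)^2\big)=\int\big(\lambda_{ij}Z_iZ_j+2\lambda_iZ_i\nabla\cdot Z\big).
$$
For the last term, use
$$Z_i\nabla\cdot Z=\partial_j(Z_iZ_j)-\tfrac12\partial_i|Z|^2-Z_j(\partial_jZ_i-\partial_iZ_j).$$
This yields
$$
2\int\lambda_iZ_i\nabla\cdot Z=\int\big(-2\lambda_{ij}Z_iZ_j+\Delta\lambda\,|Z|^2+2\lambda W\big).
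$$
Hence the right side of (A.1) equals
$$
\frac2{15}\int\Big(\lambda^2\big(\Delta\lambda\,|\nabla u|^2-\lambda_{ij}u_iu_j\big)+\frac52\lambda W\Big).
$$
Finally,
$$\lambda^2\nabla^2\lambda+\tfrac52\lambda\,\nabla\lambda\otimes\nabla\lambda=\tfrac27\lambda^{-1/2}\nabla^2(\lambda^{7/2}).$$
So the last integral expression equals $\int T\nabla u\cdot\nabla u$, which proves (4.2). ∎

## References

The moment method goes back to [10] for gases and is described in [12] for neutron transport; see [1] for its even-parity form.

1. R. T. Ackroyd, *Finite Element Methods for Particle Transport*, Research Studies Press, 1997.
2. N. Alon, Perturbed identity matrices have high rank: proof and applications, *Combin. Probab. Comput.* 18 (2009), 3–15.
3. A. C. Antoulas and B. D. O. Anderson, On the scalar rational interpolation problem, *IMA J. Math. Control Inform.* 3 (1986), 61–88.
4. A. Boralevi, J. van Doornmalen, J. Draisma, M. E. Hochstenbach and B. Plestenjak, Uniform determinantal representations, *SIAM J. Appl. Algebra Geom.* 1 (2017), 415–441.
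5. P. S. Brantley and E. W. Larsen, The simplified $P_3$ approximation, *Nucl. Sci. Eng.* 134 (2000), 1–21.
6. Y.-A. Chao, A new and rigorous $SP_N$ theory for piecewise homogeneous regions, *Ann. Nucl. Energy* 96 (2016), 112–125.
7. Z. Chen and C. D. Hauck, Multiscale convergence properties for spectral approximations of a model kinetic equation, *Math. Comp.* 88 (2019), 2257–2293.
8. A. Galindo-Olarte, V. P. DeCaria and C. D. Hauck, Numerical analysis of a hybrid method for radiation transport, arXiv:2306.04714.
9. E. M. Gelbard, *Application of spherical harmonics method to reactor problems*, Report WAPD-BT-20, Bettis Atomic Power Laboratory, 1960.
10. H. Grad, On the kinetic theory of rarefied gases, *Comm. Pure Appl. Math.* 2 (1949), 331–407.
11. B. L. Ho and R. E. Kalman, Effective construction of linear state-variable models from input/output functions, *Regelungstechnik* 14 (1966), 545–548.
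12. E. E. Lewis and W. F. Miller, *Computational Methods of Neutron Transport*, Wiley, 1984.
13. E. W. Larsen and J. B. Keller, Asymptotic solution of neutron transport problems for small mean free paths, *J. Math. Phys.* 15 (1974), 75–81.
14. E. W. Larsen, J. E. Morel and J. M. McGhee, Asymptotic derivation of the multigroup $P_1$ and simplified $P_N$ equations with anisotropic scattering, *Nucl. Sci. Eng.* 123 (1996), 328–342.
15. E. W. Larsen, J. E. Morel and J. Lou, "Nonlocal" diffusion coefficients for neutronic systems containing voided subregions, *Proc. M&C 2017*, Jeju, 2017.
16. R. G. McClarren, Theoretical aspects of the simplified $P_n$ equations, *Transport Theory Statist. Phys.* 39 (2011), 73–109.
17. E. Olbrant, E. W. Larsen, M. Frank and B. Seibold, Asymptotic derivation and numerical investigation of time-dependent simplified $P_N$ equations, arXiv:1205.1041.
18. G. C. Pomraning, Asymptotic and variational derivations of the simplified $P_N$ equations, *Ann. Nucl. Energy* 20 (1993), 623–637.
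19. Q. Sheng, C. Hauck and Y. Xing, Numerical analysis of a spherical harmonic discontinuous Galerkin method for scaled radiative transfer equations with isotropic scattering, arXiv:2309.09394.
20. A. H. Stroud, Quadrature methods for functions of more than one variable, *Ann. New York Acad. Sci.* 86 (1960), 776–791.
21. P. Zhu, Discovering hidden predictive states in kinetic transport, arXiv:2610.28383.
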